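# A Polylogarithmic Approximation for Parallel Token Swapping on Planar Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In parallel token swapping, every vertex of a graph holds a token with its own destination, and each round swaps the tokens across a matching. The goal is to deliver all tokens in the fewest rounds. The problem was introduced by Alon, Chung and Graham in 1994, and it governs the depth of qubit routing. Good approximations have been published only for special families such as paths, cycles, subdivided stars and thin grids. For planar graphs, and even for trees, the best published ratio is linear in the number $n$ of vertices.

We give a randomized polynomial-time $O(\log^8 n)$-approximation for all planar graphs, with no restriction on degrees. We first show that, in any graph, token walks that use each edge equally often in both directions can be turned into a schedule whose length is their congestion plus dilation, up to polylogarithmic factors. We then show how to find nearly optimal walks of this kind in a planar graph by rounding a linear program.

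## 1 Introduction

Many quantum processors can apply a gate to two qubits only if they are adjacent on the chip. A compiler must therefore rearrange qubits by swaps, and swaps on disjoint edges run simultaneously. Minimizing the depth of one rearrangement is the problem of routing a permutation via matchings [2], also called parallel token swapping.

The problem is NP-hard even on trees [1], and little is known about approximating it. Bansal, Günlük and Shapley [4] give algorithms for cycles, subdivided stars and grids. They leave richer layouts, including IBM's heavy-hex lattice, to further research. These layouts are planar, and they stay planar when faulty qubits or couplers are removed. Yet for planar graphs we know of no published ratio better than the $O(n)$ that follows from [2].

The usual tools of packet routing do not suffice. Shifting every token one position around an $n$-cycle involves only short, uncongested paths, but it takes $\Omega(n)$ rounds [4]. This suggests two questions:

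1. *What property of a family of short, uncongested walks allows it to be realized quickly by swaps?*
2. *Can a nearly shortest schedule be computed on every planar graph?*

### 1.1 Our Model and Problem

**The Matching Model.** Let $G=(V,E)$ be a connected simple graph on $n$ vertices, with one token on each vertex. A *round* chooses a matching and swaps the two tokens on each of its edges. A *schedule* is a sequence of rounds.

**The Parallel Token Swapping Problem.** Given $G$ and a permutation $\pi$ of $V$, find a shortest schedule that takes the token starting at $v$ to $\pi(v)$, for every $v$. We write $\mathrm{OPT}$ for its length. We assume that $\pi$ is not the identity, so $1\le \mathrm{OPT}\le 3n$ by [2].

**Discussion of the Model.** There are no buffers or empty vertices, and tokens cannot be rotated around a cycle in one round. Our guarantee is measured against the optimum for the given permutation, which can be far smaller than the optimum for the worst permutation of $G$.

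### 1.2 Our Results

Our use of a flow LP to bound the optimum follows the work of Haeupler, Hershkowitz, Kahng and Procaccia [11] on data aggregation. They follow the tokens of an optimal schedule and pair off their trajectories. This certifies that a flow LP has a solution of small congestion and dilation. They then sample paths from the LP and make progress by repeated halving. In our problem, each swap pairs two opposite traversals of an edge. We call a family of walks *balanced* if all its traversals can be paired in this way.

**Routing Balanced Walks on Arbitrary Graphs (Section 3).** The trajectories of every schedule are balanced. Conversely, we turn any balanced family of token walks with congestion and dilation at most $Q$ into a schedule of length $O(Q\log^5(nQ))$ (Theorem 1). This answers the first question and is the tool we need for the second.

**Approximation for Planar Graphs (Section 4).** Our main result is a randomized polynomial-time $O(\log^8 n)$-approximation on planar graphs (Theorem 2). The difficulty is that balance is an exact equation on every edge, which sampling from an LP destroys. Using planar duality, we extract from the equation a family of inequalities that survive sampling. We then restore exact balance by halving.

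The same proof shows that the LP is within a factor $O(\log^8 n)$ of $\mathrm{OPT}$ on planar graphs. In contrast, a lower bound that depends only on the tokens' distances to their destinations can be off by a factor $\Omega(n)$, even on a cycle [4]. We have not tried to optimize the exponent, and we do not obtain a constant ratio.

### 1.3 Terminology

Logarithms are to base 2. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$.

A walk $(v_0,\dots,v_k)$ has *length* $k$ and makes $k+1$ *visits*. The *congestion* of a family of walks is the largest total number of visits to one vertex. Its *dilation* is the largest length of a walk, and its *quality* is the larger of these two numbers.

The *flow* $\mathrm{fl}(P)$ of a walk $P$ assigns to each oriented edge $(u,u')$ the number of traversals from $u$ to $u'$ minus the number from $u'$ to $u$. A family is *balanced* if its flows sum to zero. A *walk system* for $\pi$ has one walk from $v$ to $\pi(v)$ for each $v\in V$. A *cycle* is a directed simple cycle on at least three vertices.

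We use four known results, stated as Facts A–D in Appendix A.

## 2 Related Work

Alon, Chung and Graham [2] showed that $3n$ rounds always suffice, and Zhang [21] improved this to $3n/2+O(\log n)$. Later work on the worst permutation of a graph includes Nenadov's bound for spectral expanders [18] and the connection to quantum compilation found by Yuan and Zhang [20]. These results do not compare a schedule with the optimum for its own permutation.

For a given permutation, deciding whether three rounds suffice is NP-hard [3, 15], and paths admit an additive error of one [15]. The closest work to ours is [4]. It gives constant ratios on cycles and subdivided stars, and schedules of length $2\,\mathrm{OPT}+2h$ on grids with $h$ rows. Its lower bound for the cycle is a special case of balance. Constant ratios are also known for two different problems: minimizing the total number of swaps [17], and motion planning on grids with rotations [6].

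Net flow also appears as the obstruction to implementing a quantum cellular automaton by a local circuit [10, 8]. From that literature we take the idea of pushing a second set of tokens backward while the first moves forward. Freedman, Haah and Hastings [7] study how to remove such auxiliary systems. Our task is to do this with depth nearly linear in the congestion and dilation, on graphs of any degree.

Several other ingredients are borrowed. Random delays are due to Leighton, Maggs and Rao [16]. The rounding theorem of Karp et al. [14], which descends from Beck and Fiala [5], was used for path selection by Srinivasan and Teo [19]. A partition into small connected sets also appears in [20]. Face potentials go back to Hassin [13], and Hartvigsen and Mardon [12] related short planar cycles to Gomory–Hu trees of the dual.

## 3 Routing Balanced Walks on Arbitrary Graphs

This section does not use planarity. We start with the handle on the optimal schedule that we use throughout.

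**Lemma 1.** *The walks taken by the tokens in an optimal schedule form a balanced walk system with dilation at most $\mathrm{OPT}$ and congestion at most $\mathrm{OPT}+1$.*

*Proof.* A token crosses at most one edge per round. A vertex starts with one token and receives at most one per round. Each swap pairs a traversal of an edge with a traversal in the opposite direction. ∎

### 3.1 Helpers (Warmup)

Suppose that each vertex could hold several tokens, some of them idle. A traveling token could advance by trading places with an idle *helper* at the next vertex. When all travelers have arrived, the helpers are out of place. Returning them is another balanced problem with just as many moves, so nothing has been gained.

Now use two teams of helpers. Pair every move with an opposite move, and give half of the pairs to each team. Each team is left with a balanced problem of half the size, which it solves using the other two teams as helpers. This is the recursion of merge sort. To make it work, we must find room for the helpers, and we must ensure that no team runs out at any place or time.

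### 3.2 Arbitrary Graphs

Fix a balanced walk system $\mathcal P$ for $\pi$ of quality at most $Q$, where $Q$ is a positive integer. Set
$$\mu=\lceil\log (nQ)\rceil+15,\qquad K=500\mu^2 .$$
If $n<K$, Fact A already gives a schedule of $O(\mu^2)$ rounds, so assume $n\ge K$. Our algorithm groups the vertices into *bins* and first sends each token to the correct bin.

> **Algorithm 1: RouteBalanced**
>
> **Input:** $G$, $\pi$ and a balanced walk system $\mathcal P$.
> **Output:** A schedule for $\pi$.
>
> 1. Partition $V$ into bins and quiet sets (Lemma 2).
> 2. Twice, pair off tokens and deliver one token of each pair to its bin (Lemma 6).
> 3. Deliver the remaining tokens to their bins (Lemma 5).
> 4. Finish inside each bin and each quiet set (Fact A).

**Theorem 1.** *On any connected graph, RouteBalanced runs in time polynomial in $n$ and $Q$, and w.h.p. outputs a schedule for $\pi$ of length $O(Q\log^5(nQ))$.*

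The first lemma provides storage without creating much congestion. Its proof is in Appendix B.

**Lemma 2.** *In polynomial time we can partition $V$ into bins and quiet sets, each inducing a connected subgraph, such that:*

1. *each quiet set has fewer than $K$ vertices, and no walk of $\mathcal P$ enters or leaves it;*
2. *each bin $W$ satisfies $K\le |W|\le 5K^2Q$, and $G[W]$ has diameter at most $3K$;*
3. *the walks of $\mathcal P$ enter or leave any given bin at most $6KQ$ times in total.*

We ignore the quiet sets until step 4. Two bins are *adjacent* if an edge of $G$ joins them. A *route* is a walk in the graph of bins, and its edge traversals are called *moves*. A family of routes is balanced if, for any two bins, equally many moves go in each direction between them. Its *load* is the largest number of moves that enter or leave one bin.

Recording the successive bins of each walk of $\mathcal P$ gives a balanced family of routes, of length at most $Q$ and load at most $6KQ$.

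An *exchange step* is a set of disjoint pairs of tokens, where the two tokens of a pair lie in adjacent bins and no bin holds more than $14\mu^2$ paired tokens. Executing the step makes the tokens of each pair trade places.

**Lemma 3.** *An exchange step can be executed in $O(\mu^4)$ rounds, leaving all other tokens in place.*

*Proof.* Greedily split the pairs into at most $28\mu^2$ groups so that pairs in one group use disjoint bins. The tokens of a pair are joined by a path of length $k\le 6K+1$ inside their two bins. Swapping along this path and then back, $2k-1$ swaps in all, exchanges the two ends and restores the interior. The pairs of one group are handled simultaneously. ∎

We now formalize the warmup. For a bin $W$, put $s_W=\lfloor |W|/3\rfloor$ and $d_W=s_W-28\mu^2$. Since $|W|\ge 500\mu^2$,
$$d_W\ \ge\ \lceil |W|/4\rceil+6\mu^2\ \ge\ 16\mu^2. \tag{1}$$

**Definition 1 (Plan).** A *team* is a set of tokens with exactly $s_W$ members in each bin $W$. A *$(j,r)$-plan* for a team has $2^j$ steps, in each of which every member stays put or moves to an adjacent bin. We require that:

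- **(P1)** in each step, at most $r$ moves enter or leave any bin;
- **(P2)** in every prefix of the steps, the numbers of moves entering and leaving $W$ differ by at most $d_W$;
- **(P3)** the moves of the whole plan are balanced.

**Lemma 4.** *Let $A,B_0,B_1$ be disjoint teams. Suppose we are given a $(j,r)$-plan for $A$ with $j<\mu$ and $r+8\mu j\le 14\mu^2$. In time polynomial in $n$ and $2^j$, we can find $(j+1)2^j$ exchange steps that take every member of $A$ to its final bin in the plan and return every other token to the bin where it started.*

*Proof.* We use induction on $j$. By (P3), we can pair each move with an opposite move between the same two bins. If $j=0$, the paired moves belong to distinct tokens, and one exchange step carries them out. Let $j\ge1$.

*Coloring the pairs.* Consider the dyadic intervals of steps. For a bin $W$, a direction (in or out) and a dyadic interval $I$, let $N$ be the number of moves in that direction at $W$ during $I$. A pair contributes to $4(j+1)\le4\mu$ of these counts.

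Apply Fact B with one agent per pair, choosing color 0 or 1 uniformly, and one resource for each count and color. This colors the pairs so that, in every count, each color has fewer than $N/2+4\mu$ moves. Each color therefore also has more than $N/2-4\mu$.

Group the steps into *double steps* $\{2k-1,2k\}$. The moves of color $i$ have the following properties.

- (a) At most $r+8\mu$ of them enter or leave any bin in a double step.
- (b) In any prefix, the numbers entering and leaving $W$ differ by at most $d_W/2+8\mu^2\le d_W$. Indeed, a prefix is a disjoint union of at most $\mu$ dyadic intervals, and (1) applies.
- (c) They are balanced, because both moves of a pair have the same color.

*Running the plan.* Go through the steps in order. When a member of $A$ makes a move of color $i$ from $W'$ to $W$, exchange it with a member of $B_i$ in $W$.

The number of members of $B_i$ in $W$ is always $s_W$ minus the net number of color-$i$ moves into $W$ so far. By (b), at least $s_W-d_W=28\mu^2$ are present at the start of each double step. By (a), we can assign distinct ones among them to all color-$i$ moves into $W$ during that double step. Thus no helper moves twice in a double step. By (P1), each step of the plan becomes one exchange step.

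After $2^j$ exchange steps, every member of $A$ is in its final bin. By (c), all three sets are again teams.

*Returning the helpers.* Let the members of $B_i$ retrace their moves in reverse order, treating each double step as a single step. We claim that this is a $(j-1,\,r+8\mu)$-plan for $B_i$. Conditions (P1) and (P3) follow from (a) and (c). A prefix of the new plan consists of the color-$i$ moves in a suffix of the old one. By (c), its net inflow into $W$ is the negative of that of the complementary prefix, so (b) gives (P2).

Apply the induction hypothesis to $B_0$ with helpers $A$ and $B_1$, and then to $B_1$ with helpers $A$ and $B_0$. Each call returns its helpers to the bins where it found them. The total number of exchange steps is $2^j+2\cdot j2^{j-1}=(j+1)2^j$. The recursion has $O(2^j)$ calls, each taking polynomial time. ∎

Random delays turn a sparse family of routes into a plan. From now on, each route of a family belongs to a different token and starts in that token's current bin. We *execute* the family if we take each of these tokens to the end of its route and return all other tokens to their current bins.

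**Lemma 5.** *Suppose a balanced family has load at most $12KQ$, routes of length at most $4Q$, and at most $\lceil |W|/4\rceil$ routes starting in each bin $W$. Then w.h.p. we can execute it in $O(Q\mu^5)$ rounds.*

The proof is in Appendix B. Initially every token may need to move, which leaves no helpers. We make room by pairing off tokens as in [11].

**Lemma 6.** *Suppose a balanced family has load at most $6KQ$, routes of length at most $2Q$, and $a_W$ routes starting in each bin $W$. W.h.p., in $O(Q\mu^5)$ rounds we can reduce its execution to that of a balanced family with the same load, routes at most twice as long, and $\lceil a_W/2\rceil$ routes starting in each bin $W$.*

*Proof.* By balance, exactly $a_W$ routes end in $W$. In each bin, pair up the routes that start there, leaving at most one out. Do the same for the routes that end there. A union of two matchings is bipartite, so we can color the routes red and blue with different colors in every pair.

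In each bin $W$, form $\lfloor a_W/2\rfloor$ disjoint *couples* $(P,P')$, where $P$ is a red route ending in $W$ and $P'$ is a blue route starting in $W$. A red route can be coupled only at its end and a blue route only at its start. Hence every route lies in at most one couple.

Let $p$ and $p'$ be the tokens of a couple $(P,P')$. We make them trade bins. Then $p$ has reached the end of its route, and $p'$ receives the concatenated route $PP'$. The multiset of moves is unchanged, and $\lfloor a_W/2\rfloor$ fewer routes start in $W$.

It remains to perform the trades. A couple whose tokens share a bin needs no action. Place the other couples one at a time into seven batches, with at most $\lceil |W|/4\rceil$ tokens of any bin $W$ in each batch. When a couple is placed, each of its two bins has filled at most three batches, so some batch is available.

Within a batch, give $p$ the route $P$ and give $p'$ its reverse. This family is balanced and has load at most $12KQ$, so Lemma 5 executes it. ∎

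*Proof of Theorem 1.* Start with the routes obtained from $\mathcal P$, of which $|W|$ start in each bin $W$. Two applications of Lemma 6 leave at most $\lceil |W|/4\rceil$ routes starting in $W$, each of length at most $4Q$. Lemma 5 executes these. After $O(Q\mu^5)$ rounds, every token is in the bin or quiet set containing its destination. Fact A finishes all these sets in parallel in at most $15K^2Q=O(Q\mu^4)$ rounds. Every step is computed in polynomial time. ∎

## 4 Approximation for Planar Graphs

By Theorem 1, it is enough to find a good balanced walk system. Our algorithm first chooses short, uncongested paths without regard to balance. It then cancels their total flow using short cycles.

> **Algorithm 2: PlanarSwap**
>
> **Input:** A connected planar graph $G$ and a permutation $\pi$.
> **Output:** A schedule for $\pi$.
>
> 1. Solve $\mathrm{LP}(T)$ for the least positive integer $T$ for which it is feasible.
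> 2. Choose a path $P_v$ for each token, and write their total flow $z$ as a fractional sum of short cycles (Lemma 7).
> 3. Write $z$ as an integral sum of short cycles (Lemma 9).
> 4. Assign each of these cycles to a uniformly random vertex on it. Let the walk of $v$ go backward around its assigned cycles and then follow $P_v$.
> 5. Run RouteBalanced on these walks.

**Theorem 2.** *PlanarSwap runs in polynomial time and w.h.p. outputs a schedule of length $O(T\log^8 n)$, where $T\le\mathrm{OPT}$. In particular, it is an $O(\log^8 n)$-approximation for parallel token swapping on planar graphs.*

### 4.1 Cycles and Wheels (Warmup)

Consider again the shift around an $n$-cycle. The obvious one-edge walks send one unit of flow around the cycle, and there are no shorter cycles with which to cancel it.

Now add a hub adjacent to every vertex. The same flow is a sum of $k$ cycles through the hub, each of length about $n/k$. Sending $k$ tokens backward around these cycles gives a balanced system of quality $O(k+n/k)$, which is $O(\sqrt n)$ for the best $k$.

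Thus the cancelling cycles must trade length against congestion. An LP finds this tradeoff fractionally, and our task is to make its solution integral.

### 4.2 Approximation Algorithm

#### 4.2.1 Producing Fractional Cycles

The program $\mathrm{LP}(T)$ has a variable $x_v(P)\ge0$ for each $v\in V$ and each walk $P$ from $v$ to $\pi(v)$ of length at most $T$. Its constraints are
$$
\begin{aligned}
\sum_P x_v(P)&=1 &&\text{for all } v\in V,\\
\sum_{v,P}x_v(P)\cdot(\text{visits of $P$ to $u$})&\le T+1 &&\text{for all } u\in V,\\
\sum_{v,P}x_v(P)\,\mathrm{fl}(P)&=0.
\end{aligned}
$$
By Lemma 1, it is feasible for $T=\mathrm{OPT}$. The least feasible $T$ therefore satisfies $T\le\mathrm{OPT}\le3n$. Appendix C shows how to solve the program and proves the next lemma.

**Lemma 7.** *In polynomial time we can find a walk system $\{P_v\}$ for $\pi$ of quality at most $3T$, with total flow $z$, and weights $y_C\ge0$ on polynomially many cycles of length at most $2T$, such that*
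$$z=\sum_C y_C\,\mathrm{fl}(C)\qquad\text{and}\qquad \sum_{C\ni u}y_C\le 5T\quad\text{for all }u\in V.$$

#### 4.2.2 Rounding the Cycles

Fix a plane embedding of $G$. It has at most $2n$ faces. A *potential* is a real function $h$ on the faces. Its *boundary* $\partial h$ assigns to each oriented edge the value of $h$ on its left minus the value on its right. This is a circulation, because the differences around a vertex telescope.

For a cycle $C$ we have $\mathrm{fl}(C)=\partial\chi_C$, where $\chi_C$ is $0$ outside $C$ and is $+1$ or $-1$ inside, according to the orientation of $C$. We say that $C$ *separates* two faces if exactly one of them is inside it.

Put $f=\sum_C y_C\chi_C$, so that $\partial f=z$. The potential $f$ vanishes on the outer face and changes by an integer across every edge. Hence it is integer-valued. Also $|f|\le\sum_C y_C\le 5Tn/3\le5n^2$. For any two faces $\phi,\phi'$,
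$$|f(\phi)-f(\phi')|\ \le \sum_{C\text{ separates }\phi,\phi'}y_C. \tag{2}$$
These are the inequalities that survive sampling.

For a set $\mathcal H$ of cycles, call two faces *$\mathcal H$-equivalent* if no cycle of $\mathcal H$ separates them. This is an equivalence relation. Let $N_u(\mathcal H)$ be the number of cycles of $\mathcal H$ through $u$, and let $\ell=\lceil\log 2n\rceil$. The next lemma says that, for a bounded potential, separation alone is enough.

**Lemma 8.** *Let $\mathcal H$ be a set of cycles of length at most $L$. Let $h$ be an integer potential with $|h|\le5$ that is constant on $\mathcal H$-equivalence classes. In polynomial time we can find a multiset of cycles with total flow $\partial h$, each of length at most $\ell L$, such that every vertex $u$ lies on at most $20\ell N_u(\mathcal H)$ of them.*

*Proof.* Let $H$ be the set of edges used by $\mathcal H$. In the dual of $G$, contract every edge whose primal edge is not in $H$, and call the result $D$. Faces merged in this way are $\mathcal H$-equivalent, so $h$ is defined on the nodes of $D$. Each cycle of $\mathcal H$ gives a cut of $D$ with at most $L$ edges. Hence $h$ agrees on any two nodes whose minimum cut exceeds $L$.

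Take a Gomory–Hu tree of $D$ (Fact C), and contract each tree edge whose cut has more than $L$ edges. We obtain a tree $\mathcal T$ whose nodes partition the faces, with $h$ constant on each node. Each edge of $\mathcal T$ splits the faces into two sides. At most $L$ edges of $G$ lie between the two sides, and all of them are in $H$.

Decompose $\mathcal T$ by centroids. The whole tree is the *piece* of depth $0$. From each piece $X$, remove a node $c_X$ that leaves components of at most half the size of $X$. These components are the children of $X$. The depth is at most $\ell$, and pieces of equal depth are disjoint.

Every tree edge leaving a piece ends at the centroid of one of its ancestors. Since the piece is connected and $\mathcal T$ is a tree, at most one edge goes to each such centroid. So at most $\ell$ tree edges leave any piece.

Let $1_X$ be the indicator of the faces in $X$, and let $X^+$ be the parent of $X$. Telescoping along the pieces that contain a given face shows that
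$$h=h(c_{\mathcal T})+\sum_{X\ne\mathcal T}\bigl(h(c_X)-h(c_{X^+})\bigr)\,1_X .$$

The circulation $\partial 1_X$ takes values in $\{0,\pm1\}$. An edge in its support has one face in $X$ and one outside. It therefore lies in the cut of some tree edge leaving $X$. Thus the support consists of at most $\ell L$ edges of $H$.

Split $\partial1_X$ into edge-disjoint cycles. Take $|h(c_X)-h(c_{X^+})|\le10$ copies of each, reversed if the coefficient is negative. Over all $X\ne\mathcal T$, these cycles have total flow $\partial h$, and each has length at most $\ell L$.

An edge borders at most two pieces of each depth, so it is used at most $20\ell$ times. A vertex $u$ meets at most $2N_u(\mathcal H)$ edges of $H$, and each cycle through $u$ uses two of them. This gives the stated bound. ∎

The potential $f$ need not be bounded by a constant. We split it into bounded potentials by repeated halving, using samples that become sparser at the same rate.

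**Lemma 9.** *In polynomial time we can find, w.h.p., a multiset of cycles with total flow exactly $z$, each of length $O(T\log n)$, such that every vertex lies on $O(T\log^3 n)$ of them.*

*Proof.* Let $m=\lceil\log 5n^2\rceil$, and take a complete binary tree of depth $m$. It has $O(n^2)$ nodes. For each node $a$ of depth $k<m$, form a set $\mathcal H_a$ by including each cycle $C$ independently with probability
$$\min\{1,\ \gamma\, y_C\,2^{-k}\log n\},$$
where $\gamma$ is a large constant. For a leaf $a$, let $\mathcal H_a=\emptyset$. The following two statements hold w.h.p.

**(i)** *If $a$ has depth $k<m$ and $\phi,\phi'$ are $\mathcal H_a$-equivalent, then $|f(\phi)-f(\phi')|<2^k$.*

To see this, fix two faces with $|f(\phi)-f(\phi')|\ge2^k$. By (2), either some separating cycle is chosen with probability $1$, or the probabilities of the separating cycles sum to at least $\gamma\log n$. So none is chosen with probability at most $n^{-\gamma}$. Take a union bound over the $O(n^4)$ choices of $a,\phi,\phi'$.

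**(ii)** *Every vertex $u$ satisfies $\sum_a N_u(\mathcal H_a)=O(T\log^2 n)$.*

Indeed, there are $2^k$ nodes of depth $k$, so each depth contributes at most $5\gamma T\log n$ to the expectation. Now apply Fact D and a union bound.

Next we define an integer potential $g_a$ for each node $a$. If $a$ has depth $k<m$, choose one face $\rho$ in each $\mathcal H_a$-equivalence class, and set $g_a=\lfloor f(\rho)/2^k\rfloor$ on that class. If $a$ is a leaf, set $g_a=0$. By (i) and the bound $|f|\le2^m$, every node $a$ of depth $k$ satisfies
$$|g_a-f/2^k|<2. \tag{3}$$
At the root, (i) says that the integer potential $f$ is constant on each class. Hence $g_{\mathrm{root}}=f$.

For an internal node $a$ with children $b$ and $b'$, let
$$h_a=g_a-g_b-g_{b'} .$$
The multiples of $f$ in (3) cancel, so $|h_a|<6$. Since $h_a$ is integral, $|h_a|\le5$. Moreover, $h_a$ is constant on the equivalence classes of $\mathcal H_a\cup\mathcal H_b\cup\mathcal H_{b'}$. Apply Lemma 8 to $h_a$ and this set of cycles, with $L=2T$, and collect the outputs over all internal nodes.

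The sum $\sum_a h_a$ telescopes to $g_{\mathrm{root}}=f$, so the total flow is exactly $\partial f=z$. Each cycle has length at most $2T\ell$. Each sample is used in at most two applications of Lemma 8. Therefore a vertex $u$ lies on at most $40\ell\sum_aN_u(\mathcal H_a)$ cycles, which is $O(T\log^3n)$ by (ii). ∎

*Proof of Theorem 2.* The walk built for $v$ in step 4 goes from $v$ to $\pi(v)$. The total flow of these walks is $z-z=0$, so they form a balanced system. Each cycle adds one visit to each of its vertices. By Lemmas 7 and 9, the congestion is $O(T\log^3n)$.

A cycle $C$ through $v$ adds $|C|$ to the length of the walk of $v$ with probability $1/|C|$. The expected added length is thus the number of cycles through $v$, which is $O(T\log^3 n)$. The contributions are independent, and each is $O(T\log n)$. By Fact D, w.h.p. every walk has length $O(T\log^3n)$.

Theorem 1, with $Q=O(T\log^3n)$, now gives a schedule of length $O(T\log^8n)$. Since $T\le\mathrm{OPT}\le3n$, every step runs in polynomial time. ∎

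## 5 Future Work

The most immediate question is whether planar graphs admit a constant ratio. Our analysis loses three logarithmic factors in rounding and five in routing.

Planarity enters only in Section 4.2.2, where cycles are treated as cuts of the dual. On other surfaces a short cycle need not separate any two faces. It would be interesting to extend Theorem 2 to graphs of bounded genus or to graphs with an excluded minor.

Finally, in the colored version of the problem [4], tokens of the same color are interchangeable. The algorithm must then choose the permutation as well as the walks, and this choice affects the flow to be cancelled. We do not know whether a polylogarithmic ratio is possible for this version on planar graphs.

## Appendix A. Known Results Used

**Fact A ([2]).** *Any permutation of a connected graph on $k$ vertices has a schedule of at most $3k$ rounds, which can be found in polynomial time.*

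**Fact B (from [14]).** *Suppose each of several agents has an explicitly given probability distribution over options. Each option places nonnegative loads on resources, and these loads sum to at most $t>0$. In polynomial time we can choose for each agent an option in its support, so that the total load on each resource is less than its expected load plus $t$.*

This follows from the rounding theorem of [14], which states the following. Let $M$ be a real matrix in each column of which the positive entries sum to at most $t$ and the negative entries sum to at least $-t$. Then any vector $x$ can be rounded in polynomial time, each coordinate up or down, to an integer vector $\hat x$ with $(M\hat x)_i<(Mx)_i+t$ for every $i$.

To obtain Fact B, use one column per option, with $x$ the vector of probabilities. Use one row per resource, containing the loads, and one row per agent, containing $-t$ in that agent's columns. The agent rows force at least one option of each agent to be rounded to $1$. Keep one such option per agent.

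**Fact C ([9]).** *For any connected multigraph, we can find in polynomial time a tree on its nodes such that, for each tree edge $ab$, the two sides of that edge form a minimum $a$–$b$ cut of the multigraph.*

**Fact D (Chernoff bound).** *If $X$ is a sum of independent random variables with values in $[0,b]$, and $\alpha\ge6\,\mathbb E[X]$, then $\Pr[X\ge \alpha]\le2^{-\alpha/b}$.*

## Appendix B. Deferred Proofs of Section 3

*Proof of Lemma 2.* For $X\subseteq V$, let $e(X)$ count the traversals by $\mathcal P$ of edges with exactly one end in $X$. Each visit accounts for at most two traversals, so $e(X)\le2|X|Q$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ count the traversals between them in either direction.

While the remaining graph has a component with at least $K$ vertices, remove a connected set of exactly $K$ vertices and call it a *core*. Each component $Y$ left at the end has fewer than $K$ vertices, and every edge leaving it ends in a core. If $e(Y)=0$, declare $Y$ quiet. This gives property 1.

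Every other component $Y$ is an agent in Fact B. It chooses the core $X$ with probability $e(X,Y)/e(Y)$, and places load $e(Y)\le2KQ$ on it. The expected load on $X$ is
$$\sum_Y e(X,Y)\le e(X)\le2KQ.$$
We thus assign each such $Y$ to an adjacent core, with total load less than $4KQ$ on each core.

A bin $W$ consists of a core together with its assigned components. Then $e(W)\le2KQ+4KQ$, which is property 3. Each assigned component has $e(Y)\ge1$, so there are at most $4KQ$ of them. Hence $|W|\le K+4K^2Q\le5K^2Q$. In $G[W]$, every vertex is within distance $K$ of the core, and the core has diameter less than $K$. This proves property 2. ∎

*Proof of Lemma 5.* Since $\lceil |W|/4\rceil\le s_W$ and $3s_W\le|W|$, we can choose disjoint teams $A,B_0,B_1$ such that $A$ contains every token that has a route.

Each such token independently chooses a uniform starting step in $\{1,\dots,6000Q\}$. From that step on, it makes one move per step until its route ends. The other members of $A$ stay put. Let $2^j$ be the least power of two that is at least $6004Q$. All routes finish within $2^j$ steps, and $2^j<2^{14}Q\le2^{\mu-1}$.

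Fix a bin $W$ and a step. Each token makes at most one move in that step, and different tokens are independent. The expected number of moves entering or leaving $W$ is at most $12KQ/(6000Q)=\mu^2$. By Fact D, this number exceeds $6\mu^2$ with probability at most $2^{-6\mu^2}$. There are at most $n2^j\le2^\mu$ choices of a bin and a step. So w.h.p. (P1) holds with $r=6\mu^2$.

Let $a_W\le\lceil|W|/4\rceil$ be the number of routes starting in $W$. By balance, $a_W$ routes also end there. After any step, the tokens in $W$ that have routes are of three kinds:

- at most $a_W$ have not started;
- at most $a_W$ have finished;
- the rest entered $W$ in that step, so there are at most $6\mu^2$ of them.

The net inflow into $W$ so far therefore lies between $-a_W$ and $a_W+6\mu^2$. By (1), this gives (P2). Condition (P3) is the assumed balance.

We have a $(j,6\mu^2)$-plan with $j<\mu$, and $6\mu^2+8\mu j\le14\mu^2$. Lemma 4 executes the family in $(j+1)2^j=O(Q\mu)$ exchange steps. By Lemma 3, these take $O(Q\mu^5)$ rounds. ∎

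## Appendix C. Deferred Proofs of Section 4

**Solving the LP.** Form a directed graph on $V\times\{0,\dots,T\}$, with an arc from $(u,t)$ to $(u',t+1)$ whenever $u'=u$ or $uu'\in E$. For each $v$, send one unit of a separate commodity from $(v,0)$ to $(\pi(v),T)$. Arcs with $u'=u$ represent waiting and are omitted from the corresponding walk.

The total weight of visits to $u$ is $1$ plus the flow on non-waiting arcs into copies of $u$. Balance says that, for each edge $uu'$, the total flow on copies of $(u,u')$ equals the total flow on copies of $(u',u)$. This is a linear program of polynomial size that is equivalent to $\mathrm{LP}(T)$. Decomposing each commodity into paths gives a solution $x$ with polynomial support.

*Proof of Lemma 7.* Treat each $v$ as an agent that draws a walk from $x_v$ and erases its loops. The resulting path places load $1$ on each of its at most $T+1$ vertices. Every vertex has expected load at most $T+1$. Fact B gives paths $P_v$ of length at most $T$ and congestion at most $2T+1\le3T$. Let $z=\sum_v\mathrm{fl}(P_v)$.

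For each $v$ and each $P$ in the support of $x_v$, follow $P_v$ and then follow $P$ backward. This is a closed walk of length at most $2T$. Cut it at repeated vertices into cycles and back-and-forth traversals of single edges. Discard the latter, whose flow is zero. Add $x_v(P)$ to the weight $y_C$ of each resulting cycle $C$. By the first and third constraints of the LP,
$$\sum_Cy_C\,\mathrm{fl}(C)=\sum_{v,P}x_v(P)\bigl(\mathrm{fl}(P_v)-\mathrm{fl}(P)\bigr)=z .$$

The number of cycles through $u$ that arise from the pair $(v,P)$ is at most the number of visits to $u$ by $P_v$ and $P$ together. Hence
$$\sum_{C\ni u}y_C\le(2T+1)+(T+1)\le5T. \qquad ∎$$
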